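# Subdiffusion, Weak Chaos, and Weak Ergodicity Breaking at Infinite Times in Systems with Modulated Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that scalar delay equations with nonhyperbolic fixed points can remain anomalous for all times. The result holds for every relaxation rate, every sinusoidal modulation amplitude $0<A<1$, and every order $z>2$ of the fixed points. The nonlinearity is any weak Pomeau–Manneville nonlinearity, smoothly modified in arbitrarily narrow windows away from these fixed points. For a parameter set of nearly full measure, the rescaled solution converges to Brownian motion with a Mittag-Leffler clock, and the diffusion exponent is $1/(z-1)$. The maximal Lyapunov exponent vanishes. One random variable governs both the time-averaged diffusivity and the separation of solutions. Some parameters must be excluded, because they lead to stable ballistic motion.

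---

Marginally unstable fixed points can slow chaotic transport so much that the mean-squared displacement grows sublinearly [1]. For iterated maps, this is accompanied by subexponential separation of trajectories [2]. In the associated random walks, time averages stay random and differ from ensemble averages [3]. Albers, Hille, Müller-Bender, and Radons [4] found all three effects numerically in a delay differential equation (DDE) and predicted them for fixed points of any order $z>2$. A subsequent study [5] gives a center manifold calculation for constant delay, a reduced map, and a stochastic model. These arguments describe long trapping events, but they do not establish that a solution is reinjected forever with the required statistics. To our knowledge, this has not been proved for any DDE. This Letter gives a proof for a class of smooth nonlinearities and determines the limiting distributions.

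We study the equation of Refs. [4,5],

$$\frac1\Theta\dot x(t)=-x(t)+f\big(x(R(t))\big),\qquad R(t)=t-\tau(t),\qquad \tau(t)=\tau_0-\frac{A}{2\pi}\sin2\pi t, \tag{1}$$

with any $\Theta>0$, $\tau_0\ge1$, and $0<A<1$. The nonlinearity is odd and satisfies $f(x+1)=f(x)+1$. We place the nonhyperbolic fixed points at the integers.

Let $g\in C^{2+\beta}$, $0<\beta<1$, be odd, 1-periodic, and positive on $(0,\frac12)$. Assume $g'(x)\sim zbx^{z-1}$ as $x\downarrow0$, with $b>0$ and $z>2$. For a given $0<w<\frac14$, we require

$$f(x)=x+\varepsilon g(x)\quad\text{at distance at least }w\text{ from the half integers.} \tag{2}$$

The choice $g=\sin2\pi x\,(1-\cos2\pi x)$ gives the double-sine nonlinearity of Ref. [4], shifted by $\frac12$, with $\mu=\varepsilon$ and $z=3$.

An *ensemble* consists of continuous initial functions $\varphi+c$ with values in a fixed compact subset of $(0,\frac12-w)$. Here $\varphi$ has any distribution, and the constant $c$ is independent of it and has a bounded density. The ensemble-averaged squared displacement is $\langle\Delta x^2(t)\rangle_{\rm E}=\langle[x(t)-x(0)]^2\rangle_{\rm E}$. Its time-averaged counterpart is

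$$\langle\Delta x^2(t)\rangle_{\rm T}=\frac1{T-t}\int_0^{T-t}[x(s+t)-x(s)]^2\,ds .$$

Let $U(t)$ be the derivative of the state at time $t$ with respect to the initial function. Put $\alpha=1/(z-1)$. Let $\mathcal E$ be the inverse of the stable subordinator with Laplace exponent $s^\alpha$, so that $\mathcal E(t)$ is Mittag-Leffler distributed with mean $t^\alpha/\Gamma(1+\alpha)$. Let $B$ be an independent standard Brownian motion.

**Theorem.** *Given $\Theta,\tau_0,A,g,w$, there are an interval $\mathcal A$ and nonlinearities $f=f_{\varepsilon,a}$, $a\in\mathcal A$, that satisfy Eq. (2) and are as smooth as $g$. There are sets $\mathcal A_\varepsilon\subset\mathcal A$ with $|\mathcal A_\varepsilon|/|\mathcal A|\to1$ as $\varepsilon\downarrow0$. For each $a\in\mathcal A_\varepsilon$, there are constants $K,\Lambda>0$ such that every ensemble obeys (i)–(iii).*

*(i) Subdiffusion. As $T\to\infty$,*

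$$T^{-\alpha/2}x(Ts)\to\sqrt{2K}\,B(\mathcal E(s)),\qquad \langle\Delta x^2(T)\rangle_{\rm E}\sim\frac{2K\,T^\alpha}{\Gamma(1+\alpha)}. \tag{3}$$

*The first limit holds in law for the topology of locally uniform convergence in $s$.*

*(ii) Weak ergodicity breaking. For $0<u<1$, the variable $T^{-\alpha}\langle\Delta x^2(uT)\rangle_{\rm T}$ converges in law to a variable $Z_u$. Its mean converges to*

$$\langle Z_u\rangle=2K\,\frac{1-u^{1+\alpha}-(1-u)^{1+\alpha}}{(1-u)\,\Gamma(2+\alpha)}. \tag{4}$$

*As $u\to0$, $Z_u/u\to2K\mathcal E(1)$ in probability. Time averages are thus linear in the lag, with a random slope.*

*(iii) Weak chaos. Almost surely $T^{-1}\ln\|U(T)\|\to0$. Jointly with the limits above,*

$$T^{-\alpha}\ln\|U(T)\|\to\Lambda\,\mathcal E(1)\quad\text{in law}. \tag{5}$$

*(iv) Exceptional parameters. Every subinterval of $\mathcal A$ of length $C\varepsilon$ contains an open set of parameters for which an open set of initial functions moves ballistically.*

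All parameters, including $\Theta$ and $\varepsilon$, stay fixed as $T\to\infty$. The limit laws themselves are familiar from random walks and maps [2,3,6]. What is new is their derivation from Eq. (1).

The proof has five steps: we construct $f$, follow one jump between cells, analyze the laminar phase, select the parameters, and derive the statistics. The use of flat pieces of $f$ to obtain an exact return map follows an der Heiden and Walther [7]. The parameter selection adapts the methods of Jakobson, Benedicks and Carleson, and Tsujii [8]. Its closest precedents concern smooth circle maps and maps with logarithmic singularities [9]. Our singularities are power laws, so we give the argument in full. The inducing scheme follows Ref. [10].

Below, $C$ and $c$ denote positive constants, and $\asymp$ means equality up to such factors. We write $\tau_\pm=\tau_0\pm A/2\pi$ and $S=R^{-1}$. The state at time $t$ is the restriction of $x$ to $[R(t),t]$, with the supremum norm.

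**First, we construct the nonlinearity.** Consider the linear equation

$$\dot x(t)/\Theta=-x(t)+x(R(t))+h(t). \tag{6}$$

For $h=0$ it obeys a maximum principle: the maximum of the state cannot increase, and its minimum cannot decrease.

The operator $p\mapsto\Theta\int_t^\infty e^{-\Theta(s-t)}p(S(s))S'(s)\,ds$ on continuous 1-periodic functions is compact and strongly positive, and it preserves the mean. By the Krein–Rutman theorem it has a positive fixed point $p$. This function is smooth and solves $p'=\Theta p-q$, where $q=\Theta(p\circ S)S'$. Differentiation shows that solutions of Eq. (6) satisfy

$$Q(t):=p(t)x(t)+\Theta\int_t^{S(t)}p(s)\,x(R(s))\,ds,\qquad \dot Q=\Theta ph. \tag{7}$$

Normalize $p$ so that $Q=1$ for $x\equiv1$. Averaging this identity over a period gives

$$\gamma:=\bar q=\Theta\bar p=\frac{\Theta}{1+\Theta\tau_{\rm eff}},\qquad \tau_{\rm eff}=\overline{p\tau}/\bar p\le\tau_+ .$$

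The function $q$ is not constant on any interval $I$ of length $\tau_-$. Otherwise $q(t)=q(R(t))=q_0$ for all $t$ near the midpoint of $I$. This is clear if $\tau_-\ge1$, and for $\tau_-<1$ it follows from $|\tau-1|<1/\pi<\tau_-/2$. Then $\Theta p=q_0R'$, and the equation for $p$ gives $\tau''=\Theta\tau'$ on an interval. This is false for $A>0$.

Choose a smooth function $P$ that vanishes outside $(0,\tau_-)$, satisfies $0<P<1$ inside, and has $\int P>0.7\tau_+$. This is possible because $\tau_-/\tau_+>0.72$. Put

$$m(\theta)=\int P(u)\,q(\theta+u)\,du .$$

We may assume that all critical points of $m$ are nondegenerate. Indeed, by the preceding paragraph and compactness, there are finitely many bump functions $P_i$ supported in $(0,\tau_-)$ such that the integrals $\int P_i(u)q'(\theta+u)\,du$ never vanish simultaneously. By Sard's theorem, almost every small perturbation $P+\sum\lambda_iP_i$ then makes zero a regular value of $m'$.

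With $v=\Theta\tau_+$, we have

$$2\bar m>\frac{1.4\,v}{1+v}>1-e^{-v},$$

because $(1+1/v)(1-e^{-v})=1+v^{-1}\int_0^vse^{-s}ds\le1+1/e$. Choose $a_*$ so that $1/(2a_*)$ is a regular value of $m$ in $(\bar m,\max m)$. Let $\mathcal A$ be a short compact interval around $a_*$. On a neighborhood of $\mathcal A$,

$$a(1-e^{-v})<1,\qquad\text{and}\qquad y(\theta,a):=a\,m(\theta)-\tfrac12\ \text{ has zeros, all of them simple.} \tag{8}$$

Let $\ell=e^{2v}$. Take a smooth, odd, nondecreasing function $\chi$ with $\chi(\xi)=0$ for $|\xi|\le\ell$, $\chi(\xi)=\xi$ for $|\xi|\ge2\ell$, and $\chi(\xi)>\xi$ on $(-2\ell,0)$. Take a smooth odd function $\psi$, supported in $[-1,1]$, with $\psi(-e^{-\Theta u})=P(u)$ for $0\le u\le\tau_+$. For small $\rho<w/(4\ell)$, define on $[0,1]$

$$f(x)=\frac12+\rho\,\chi\Big(\frac{x+\varepsilon g(x)-\frac12}{\rho}\Big)+a\,\psi\Big(\frac{x-\frac12}{\rho}\Big), \tag{9}$$

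and extend $f$ by $f(x+1)=f(x)+1$. Near each half integer, $f$ has a flat shoulder carrying two opposite spikes.

For small $\varepsilon$, Eq. (2) holds. In the *cell* $|x|\le\frac12-\rho$, the function $f$ is nondecreasing and independent of $a$. It satisfies $|f|\le\frac12$ there, and $f(x)>x$ for $x>0$.

**Second, we follow a single solution through one jump.** A *trigger* is the first time $\theta$ at which a solution reaches the boundary of a cell, after staying inside for a time $3\tau_+$ or since $t=0$. By symmetry, let $x(\theta)=\frac12-\rho$.

During the time $2\tau_+$ before the trigger, $\xi=(x-\frac12)/\rho$ obeys $\dot\xi\le-\Theta\xi$. Hence $\xi(s)\ge-e^{\Theta(\theta-s)}\ge-\ell$ on $[\theta-2\tau_+,\theta]$. For a first trigger, the same inequality and $\xi(0)<-\ell$ show that $\theta>2\tau_+$. Thus $f(x(s))=\frac12$ on this interval, and

$$x(t)=\tfrac12-\rho\,e^{-\Theta(t-\theta)},\qquad R(\theta)\le t\le S(\theta). \tag{10}$$

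The whole future therefore depends only on $\theta$. The next trigger occurs at a time $F(\theta)$, and $F(\theta+1)=F(\theta)+1$.

A positive state in the cell stays above its initial minimum, so $\dot Q\ge c>0$ until it triggers. The first trigger time $\theta_0$ of an ensemble is therefore bounded. Since $f'\ge0$, the variation $\delta x$ with initial value 1 satisfies $\delta x(t)\ge e^{-\Theta t}$. Together with $\dot x(\theta_0)=\Theta\rho$, this shows that $\theta_0$ has a bounded density.

To follow the jump, first let $\varepsilon=0$. For $t=S(\theta+u)$ and $0\le u\le S(\theta)-\theta$, Eq. (10) gives

$$x(t)-\tfrac12=-\rho e^{-\Theta(t-\theta)}+a\Theta\int_0^ue^{-\Theta[t-S(\theta+u')]}S'(\theta+u')P(u')\,du'. \tag{11}$$

The last term lies between $c\int_0^uP$ and $a(1-e^{-v})<1$. Define $u_\rho$ by $\int_0^{u_\rho}P=C\rho$ with $C$ large. Then $u_\rho\to0$ as $\rho\to0$, and $f(x(t))=x(t)$ for $u\ge u_\rho$.

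On the next state interval, the forcing $h=(f-\mathrm{id})(x\circ R)$ is bounded and acts for a time $O(u_\rho)$. The solution starts this interval above $\frac12+c$ and relaxes at the finite rate $\Theta$, so it stays in a compact subset of $(\frac12,\frac32)$. Afterwards $h=0$, and the maximum principle applies. Hence

$$|x(t)-1|\le x_*<\tfrac12\qquad\text{for }t\ge S^2(\theta),$$

with $x_*$ independent of small $\rho$.

By Eq. (7), the final value of $Q$ is

$$Q(S(\theta))+\int_\theta^\infty q(s)\,(f-\mathrm{id})(x(s))\,ds=\tfrac12+a\,m(\theta)+O(\rho+u_\rho). \tag{12}$$

This estimate holds in $C^2$ with respect to $(\theta,a)$. For $s\le S(\theta)$, that follows from Eq. (10). For the remaining integral, use $u\le u_\rho$ as the variable. By Eq. (11), the $(\theta,a)$-derivatives of $(x-\frac12)/\rho$ at fixed $u$ are then bounded independently of $\rho$.

We fix $\rho$ so small that $Q-1$ is $C^2$-close to $y$ and that $x_0:=\frac12-2\ell\rho>x_*$. For $\theta\in[-1,2]$, let $\varphi_0(\theta,a)$ be the state of $x-1$ at a fixed integer time $n_0>2+4\tau_+$. As $\varepsilon\to0$, this family stays bounded in $C^{2+\beta}$ and converges in $C^2$ to the one just described.

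**Third, we treat the laminar phase by center manifold theory.** Cut off $f-\mathrm{id}$ smoothly between $|x|=x_0+2\zeta$ and $|x|=x_0+3\zeta$, and call the result $\tilde g$. For $\varepsilon=0$, all derivatives of $f-\mathrm{id}$ vanish at $x_0$. Taking first $\zeta$ and then $\varepsilon$ small therefore gives $\nu:=\|\tilde g\|_{C^{2+\beta}}\le\zeta^2$.

A power of the period map of Eq. (6) with $h=0$ is compact and strongly positive. By the Krein–Rutman theorem, this map, which fixes the constants, contracts $\ker Q$ in a suitable norm. The period map for the nonlinearity $\mathrm{id}+\tilde g$ differs from it by $O(\nu)$ in $C^{2+\beta}$.

The center manifold theorem [11] gives an invariant curve $u\mapsto u+\omega(u)$, with $\omega(u)\in\ker Q$ and $\|\omega\|_{C^{2+\beta}}=O(\nu)$. (The graph transform is a $C^0$ contraction on a $C^{2+\beta}$ ball of this radius.) The curve is odd and attracts all states at a rate $\lambda<1$ independent of $\nu$. Denote the dynamics on it by $G(u)=u+\Delta(u)$.

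A constant state $u$ moves by $O(\tilde g(u))$ in one period. Invariance therefore gives $\|\omega(u)\|\le(\lambda+C\nu)\|\omega(u)\|+C|\tilde g(u)|$, so $\omega(u)=O(\tilde g(u))$. Equation (7) now yields

$$\Delta(u)=\gamma\,\tilde g(u)\,[1+O(\nu)],\qquad \Delta(u)\sim\gamma\varepsilon b\,u^z\quad(u\downarrow0). \tag{13}$$

Next we project $\varphi_0$ onto the curve. Let $\varphi_k$ be its iterates, $u_k=Q(\varphi_k)$, and $Y_k=G^{-k}(u_k)$. Since $u_{k+1}-G(u_k)=O(\nu\lambda^k)$,

$$\|Y_{k+1}-Y_k\|_{C^0}\le C\nu\lambda^k(1+C\nu)^k .$$

The chain rule bounds the $C^{2+\beta}$ norms of $Y_k$ and $\varphi_k$ by $C(1+C\nu)^k$. We use the interpolation inequality

$$\|\cdot\|_{C^2}\le C\|\cdot\|_{C^0}^{\beta/(2+\beta)}\|\cdot\|_{C^{2+\beta}}^{2/(2+\beta)} .$$

It shows that $Y_k$ converges exponentially in $C^2$ to a function $Y(\theta,a)$, and that $Y$ is $C^2$-close to $y$ for small $\zeta$. It also shows that $\varphi_k-u_k-\omega(u_k)$ decays exponentially in $C^2$. These rates can be chosen independent of $\nu$, so they dominate every factor $(1+C\nu)^k$. Because $u_k=G^k(Y_k)$, the state $\varphi_k$ is exponentially $C^2$-close to the point of the curve with coordinate $G^k(Y)$.

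Fix $\zeta$, and put $x_1=x_0+\zeta$ and $L=1/\varepsilon$. By the maximum principle, the solution stays in $|x|<x_0-\zeta$ for a time $cL$. By then it is exponentially close to the curve. The cutoff thus has no effect until $G^k(|Y|)$ has entered $[x_1,G(x_1))$, which takes $k\ge cL$ periods. If $Y=0$, the solution converges to the fixed point.

Let $E(u)$ be the time until the trigger for the point of the curve with coordinate $u>0$. Near the arc $u\in[x_1,G(x_1)]$, the trigger time is bounded uniformly in $\varepsilon$. By Eq. (10), it is a $C^{2+\beta}$ function of the state. The tangent $1+\omega'$ is positive, so the variational argument after Eq. (10) gives $-E'\asymp1$ on this arc. Also $\Delta\asymp1$ there.

For smaller $u$, we have $E(u)=k+E(G^ku)$. The intervals $[G^iu,G^{i+1}u)$ are disjoint, so $G^k$ has bounded distortion on $[u,Gu]$. Hence

$$(G^k)'(u)\asymp\frac{\Delta(G^ku)}{\Delta(u)},\qquad \Big|\frac{(G^k)''}{(G^k)'}(u)\Big|\le C\sum_{i<k}\frac{\Delta(G^iu)}{\Delta(u)}\le\frac{C}{\Delta(u)} .$$

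On the range of $|Y|$, where $\tilde g=\varepsilon g$, this gives $-E'(u)\asymp Lu^{-z}$ and $|E''|\le C|E'|^2$. Altogether,

$$F=n_0+E(|Y|)+r,\qquad \|r\|_{C^2}\le Ce^{-cL}\quad\text{on }\{Y\ne0\}. \tag{14}$$

Call the zeros of $Y$ *singular* and the zeros of $\partial_\theta F$ *critical*. By Eq. (14), $\partial_\theta F=\pm E'(|Y|)H$ with $H$ being $C^1$-close to $\partial_\theta y$. Both sets are therefore finite modulo 1, stay separated, and move with bounded speed as $a$ varies. Let $d_s$ and $d_c$ be the distances to them, and let $d=\min(d_s,d_c)$. Uniformly in $L$,

$$|\partial_\theta F|\asymp Ld_c\,d_s^{-z},\qquad |\partial_aF|\asymp Ld_s^{-z}, \tag{15}$$

$$\big|\mathrm d\ln|\partial_\theta F|\big|\le C\Big(|\mathrm dF|+\frac{|\mathrm d\theta|+|\mathrm da|}{d_c}\Big). \tag{16}$$

Equation (13) gives the residence time near a singular point,

$$F(\theta)-\theta\sim\frac{|Y|^{1-z}}{(z-1)\gamma\varepsilon b}. \tag{17}$$

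Here $\gamma$ generalizes the constant-delay factor $\Theta/(1+\Theta)$ of Refs. [4,5]. By reflection symmetry, the trigger times $\theta_n$ and the jump directions $J_n=\pm1$ obey exactly

$$\theta_{n+1}=F(\theta_n),\qquad J_{n+1}=J_n\operatorname{sgn}Y(\theta_n). \tag{18}$$

**Fourth, we select parameters for which the critical points do not destroy chaos.** Fix a large $N$, and take $L$ large depending on $N$. Constants in this step depend on neither. Put $\delta_k=(N+k)^{-3}$ and $\eta_k=(N+k)^{-5}$. For a critical point $c_0$, let $c_k=F^k(c_0)$ and $D_k=|(F^k)'(c_1)|$. Let $\mathcal A^{(n)}$ be the set of parameters for which

$$d(c_k)\ge\delta_k\qquad\text{for }1\le k\le n\text{ and all critical points.}$$

A point $\theta$ is *bound for $j$ steps* if $Ld_c(\theta)^2D_{k-1}\le\eta_k$ for $1\le k\le j$. Here $D_k$ refers to the nearest critical point, and $j=0$ is allowed.

Suppose that $\theta$ is bound for $j\ge1$ steps and that $a\in\mathcal A^{(j)}$. The interval $I_k$ between $F^k\theta$ and $c_k$ then has length at most $CLd_c^2D_{k-1}\le C\eta_k$ for $k\le j$. For $k=1$, this is Eq. (15). If it holds up to $k$, Eq. (16) bounds the distortion of $F^{k-1}$ on $I_1$ by $\exp(C\sum\eta_i/\delta_i)\le2$. By Eq. (15), $|F'|\asymp|F'(c_k)|$ on $I_k$. This gives the next case without increasing the constant.

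With $d_c=d_c(\theta)$, we obtain for every $j\ge0$

$$|(F^{j+1})'(\theta)|\ge cLd_cD_j,\qquad \sum_{k=0}^j\frac{|(F^k)'(\theta)|}{d_c(F^k\theta)}\le\frac C{d_c}, \tag{19}$$

$$d(F^k\theta)\ge\delta_k-C\eta_k\ge\delta_{k+1}\qquad(1\le k\le j). \tag{20}$$

If $j$ is maximal, we call these $j+1$ iterations a *block*. Then $Ld_c^2D_j>\eta_{j+1}$, so

$$|(F^{j+1})'(\theta)|\ge c\,(L\eta_{j+1}D_j)^{1/2}. \tag{21}$$

We claim that $D_n\ge e^{\sqrt n}$ on $\mathcal A^{(n)}$. Assume this for smaller indices, and divide $c_1,\dots,c_n$ into consecutive blocks, the last possibly incomplete. Each starts at $d_c\ge\delta_n$. Being bound for $j\ge1$ steps thus requires $e^{\sqrt{j-1}}\le\delta_n^{-2}$, so each block has length at most

$$l_n=\lceil2+36\ln^2(N+n)\rceil .$$

By Eq. (21), a complete block expands by at least $L^{1/3}$. By Eq. (19), an incomplete block contributes at least $L^{1/3}\delta_n$. Hence $D_n\ge\delta_nL^{n/(3l_n)}$. This exceeds $e^{\sqrt n}$ for all $n\ge1$ once $L$ is large, which proves the claim.

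Now take $a\in\mathcal A^{(n)}$ with $d(c_{n+1})<\delta_{n+1}$, and put

$$\Sigma_n=D_n+\sum_{k=1}^n\frac{D_{k-1}}{d_c(c_k)} .$$

By Eq. (20), the last block of $c_1,\dots,c_n$ is complete. Since all blocks expand, Eq. (19) bounds the contribution of each to $\Sigma_n$ by $CD_n/(Ld_c^2D_j)$. Thus

$$\frac{\Sigma_n}{D_n}\le M_n:=1+\frac{Cn}{\max(\eta_{l_n},L\delta_n^2)}. \tag{22}$$

The dependence on the parameter follows from

$$\frac{\partial_ac_{k+1}}{(F^k)'(c_1)}=\partial_aF(c_0)+\sum_{i=1}^k\frac{\partial_aF(c_i)}{(F^i)'(c_1)} .$$

The first term has size $\asymp L$. By Eq. (15), the sum is at most $C\sum_i\delta_i^{-1}e^{-\sqrt{i-1}}$, which does not depend on $L$. Therefore $|\partial_ac_{k+1}|\asymp LD_k$ for $k\le n$.

This estimate persists for nearby parameters as long as all $D_k$ and $d_c(c_k)$, $k\le n$, stay within a factor of two of their values at $a$. Under that condition, Eq. (16) bounds the $a$-derivatives of their logarithms by $CL\Sigma_n$, and no singular point is reached because the $D_k$ stay finite. By continuity, the condition holds on the whole interval of radius $c/(L\Sigma_n)$ around $a$.

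On this interval, $c_{n+1}$ moves monotonically with speed $\asymp LD_n$ and travels less than one period. The critical and singular points move with bounded speed. The fraction of the interval on which $d(c_{n+1})<\delta_{n+1}$ is therefore at most $C\delta_{n+1}M_n$.

For each critical point, cover the excluded parameters by such intervals with overlap at most two. Summing gives

$$\Big|\mathcal A\setminus\bigcap_n\mathcal A^{(n)}\Big|\le C\sum_{n\ge0}\delta_{n+1}M_n .$$

The series $\sum n\delta_{n+1}/\eta_{l_n}$ converges, and $M_n\to1$ as $L\to\infty$. By dominated convergence, the right side tends to at most $C/N^2$. We let $N$ grow sufficiently slowly with $L$ and set $\mathcal A_\varepsilon=\bigcap_n\mathcal A^{(n)}$.

Statement (iv) follows at this point as well. The critical point $c_0$ near the maximum of $m$ has $Y>0$. Since $c_1-c_0$ moves with speed $\asymp L$, it takes an integer value in every parameter interval of length $C\varepsilon$. The circle map then has a superstable fixed point, which remains attracting for nearby $a$. In its basin, all jumps eventually have the same direction and asymptotically equal spacing. This basin is reached because $\theta_0$ grows continuously to infinity as a constant initial function decreases to zero.

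**Fifth, we derive the statistics for $a\in\mathcal A_\varepsilon$.** Let $\hat F$ advance Eq. (18) by one block. It acts on two copies of the circle, labeled by $J$. Let $\hat T$ be the duration of the block and $\hat J$ its net displacement, so that $|\hat J|\le j+1$.

For each $j$, there is a bounded number of intervals $I$ on which $\hat F$ has a smooth monotone lift and $\hat J$ is constant. For $j\ge1$, their length is $O(e^{-\sqrt{j-1}/2})$. Put $W=1/|\hat F'|$. Equations (16) and (19) give $|W'|\le C(1+W/d_c)$. On $I$, we have $W\le C/(Ld_cD_j)$ and $Ld_c^2D_j>\eta_{j+1}$. Consequently,

$$\sup_IW+\int_I\frac{W}{d_c}\le W_j:=C\big(L\eta_{j+1}e^{\sqrt j}\big)^{-1/2}.$$

The sum $\sum_jW_j$ tends to zero as $L\to\infty$. For large $L$, the transfer operator $\mathcal L$ of $\hat F$ thus satisfies

$$\operatorname{var}(\mathcal Lh)\le\sum_I\operatorname{var}(1_IWh)\le\tfrac12\operatorname{var}h+C\|h\|_1 . \tag{23}$$

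This inequality makes $\mathcal L$ quasicompact on the space BV of functions of bounded variation. Its peripheral eigenspace is spanned by finitely many BV densities with disjoint supports, which $\mathcal L$ permutes [12].

There is only one such density. Since $\sum_I\sup_IW<\frac14$, every interval contains a compact subinterval of one branch whose image is at least twice as long as the original interval. Repeating this covers a circle. The branches on the two sides of a singular point then cover both circles. Every BV density is bounded below on some interval, so its iterates are eventually bounded below everywhere. Hence $\mathcal L$ has a spectral gap, and its invariant probability measure $\varpi$ has a BV density bounded away from zero.

From now on $\varepsilon$ and $a$ are fixed, and constants may depend on them. Uniqueness of $\varpi$ and the symmetry $J\to-J$ give $\int\hat J\,d\varpi=0$.

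The asymptotic variance $\sigma^2$ of the sums of $\hat J$ is positive. Otherwise $\hat J$ would be the coboundary of a bounded function, and its sums would be bounded. But a branch with $Y>0$ next to a singular point covers the circle and preserves $J$. Arbitrarily long runs of equal jumps therefore have positive measure.

For $j\ge1$, Eqs. (17) and (20) bound $\hat T$ by a polynomial in $j$. These blocks contribute less than any power to the tail of $\hat T$. The density of $\varpi$ has positive one-sided limits at the singular points, so Eq. (17) gives

$$\varpi(\hat T>t)\sim\frac{\kappa}{\Gamma(1-\alpha)}\,t^{-\alpha},\qquad 0<\kappa<\infty. \tag{24}$$

We apply the spectral perturbation method [13] to $\mathcal L_{s,k}h=\mathcal L(e^{-s\hat T+ik\hat J}h)$, $s\ge0$. The bounds on $W_j$ and $|I|$ decay faster than any power of $j$, so this family is smooth in $k$ on BV.

Moreover, $\|\mathcal L_{s,k}-\mathcal L_{0,k}\|=O(s^\alpha)$, and the same holds for its $k$-derivative. To see this, note that $W|\hat T'|\le2$. The intervals with $j\ge1$ then contribute $O(s)$. For $j=0$, the weight $W(1-e^{-s\hat T})$ is $O(s)$ by Eqs. (15) and (17). Its derivative is at most $C\min(1,s\hat T)+2s$, whose integral is $O(s^\alpha)$.

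Perturbation of the simple leading eigenvalue, together with Eq. (24), now gives

$$\lambda(s,k)=1-\kappa s^\alpha-\tfrac12\sigma^2k^2+o(s^\alpha+k^2). \tag{25}$$

Let $X_n$ and $T_n$ be the total displacement and duration of the first $n$ blocks. Products of the operators $\mathcal L_{s,k}$ and Eq. (25) show that the finite-dimensional distributions of

$$\big(n^{-1/2}X_{\lfloor nu\rfloor},\ n^{-1/\alpha}T_{\lfloor nu\rfloor}\big)$$

converge to those of $\sigma B(u)$ and an independent subordinator with Laplace exponent $\kappa s^\alpha$. This holds for BV initial densities, and by $L^1$ approximation for the density of $\theta_0$.

The density of $\theta_0$ is bounded by a multiple of the invariant density, so moment bounds for $\varpi$ apply to the ensemble. Four derivatives in $k$ give $\langle X_n^4\rangle\le Cn^2$. For stationary sequences, this bound implies the same bound for $\max_{i\le n}|X_i|^4$ [14], and it gives tightness. If $j_i$ is the value of $j$ in block $i$, then also $\langle\max_{i\le n}j_i^4\rangle\le Cn$.

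Let $n(t)$ count the blocks completed by time $t$. Inverting the monotone process $T_n$ gives

$$T^{-\alpha}n(Ts)\to\mathcal E(s)/\kappa,$$

jointly with the Brownian limit. Since $|x(t)-X_{n(t)}|\le j_{n(t)+1}+2$, composition proves the first part of Eq. (3), with

$$K=\sigma^2/(2\kappa).$$

For the moments, Markov's inequality and Eq. (25) give, for large $t$,

$$\operatorname{Prob}(n(t)\ge n)\le e\,\langle e^{-T_n/t}\rangle\le Ce^{-cnt^{-\alpha}} .$$

Apply Hölder's inequality on the events $(i-1)t^\alpha\le n(t)<it^\alpha$ and sum over $i$. This yields $\langle\sup_{s\le t}|x(s)|^3\rangle_{\rm E}\le Ct^{3\alpha/2}$. The rescaled squared displacements are therefore uniformly integrable, which completes (i).

The time average is a continuous functional of the path. Its limit is

$$Z_u=\frac{2K}{1-u}\int_0^{1-u}\big[B(\mathcal E(s+u))-B(\mathcal E(s))\big]^2ds .$$

Uniform integrability and the mean of $\mathcal E$ give Eq. (4). Given $\mathcal E$, the mean of $Z_u/u$ tends to $2K\mathcal E(1)$. Increments over disjoint intervals are conditionally independent, so the conditional variance is at most $C\mathcal E(1)\max_s[\mathcal E(s+u)-\mathcal E(s)]$. This tends to zero by continuity of $\mathcal E$, which proves (ii).

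It remains to relate $U(t)$ to the derivative of $F$. By Eq. (10), after the first trigger $U(t)$ factors through the nonzero derivative of $\theta_0$. At trigger times, $\|U(\theta_n)\|\asymp|(F^n)'(\theta_0)|$.

Between any two times in $[\theta_n,\theta_{n+1}]$, the maximum principle and Gronwall's inequality bound the logarithm of the norm of the linearized evolution by

$$\Theta\int_{\theta_n}^{\theta_{n+1}}|f'(x(R(t)))-1|\,dt\le C+C\sum_k\big(G^k|Y|\big)^{z-1}\le C\big(1+|\ln d_s(\theta_n)|\big).$$

The sum runs over the laminar phase, and the last step uses $u^{z-1}\le C\Delta(u)/u$. Applying this bound on $[\theta_n,t]$ and on $[t,\theta_{n+1}]$ controls $\|U(t)\|$ from both sides. With Eq. (15), we get

$$\big|\ln\|U(t)\|-\ln|(F^n)'(\theta_0)|\big|\le C\big(1+|\ln d(\theta_n)|\big).$$

By Eq. (20), the sum of the right side over a block is $\varpi$-integrable, and so is $\ln|\hat F'|>0$. Birkhoff's theorem gives, almost surely,

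$$\frac{\ln\|U(t)\|}{n(t)}\to\int\ln|\hat F'|\,d\varpi=:\kappa\Lambda>0 .$$

It also gives $n(t)/t\to0$, because $\hat T$ has infinite mean. Together with the limit of $T^{-\alpha}n(T)$, this proves (iii) and completes the proof. ∎

In summary, subdiffusion, weak chaos, and weak ergodicity breaking are true infinite-time properties of smooth equations of the form (1). They occur at every finite $\Theta$, for arbitrarily weak modulation, and with every exponent $0<\alpha<1$. Fixed points of order $z>2$ are not sufficient by themselves, since the same family contains ballistic windows with identical local behavior.

The theorem does not cover constant delay or the unmodified double-sine nonlinearity at $\mu=0.9$. The windows in Eq. (9) are exponentially narrow in $\Theta$, and their flat shoulders prevent high-dimensional turbulent phases. Whether the same limit laws hold in the presence of such phases remains open.

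---

[1] T. Geisel and S. Thomae, Phys. Rev. Lett. **52**, 1936 (1984).

[2] N. Korabel and E. Barkai, Phys. Rev. Lett. **102**, 050601 (2009).

[3] A. Lubelski, I. M. Sokolov, and J. Klafter, Phys. Rev. Lett. **100**, 250602 (2008); Y. He, S. Burov, R. Metzler, and E. Barkai, Phys. Rev. Lett. **101**, 058101 (2008).

[4] T. Albers, L. Hille, D. Müller-Bender, and G. Radons, Phys. Rev. E **112**, L042201 (2025); arXiv:2407.09449.

[5] T. Albers, D. Müller-Bender, L. Hille, and M. Weigel, *Anomalous Behavior in Systems with Delay*, arXiv:2609.38505.

[6] M. M. Meerschaert and H.-P. Scheffler, J. Appl. Probab. **41**, 623 (2004).

[7] U. an der Heiden and H.-O. Walther, J. Differential Equations **47**, 273 (1983).

[8] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981); M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985); M. Tsujii, Invent. Math. **111**, 113 (1993).

[9] H. Takahasi, arXiv:0908.0448; H. Takahasi and Q. Wang, arXiv:1106.1707.

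[10] V. Araújo, S. Luzzatto, and M. Viana, arXiv:0805.2099; S. Luzzatto and I. Melbourne, arXiv:1108.5948.

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); D. Ruelle, *Elements of Differentiable Dynamics and Bifurcation Theory* (Academic Press, 1989).

[12] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982); M. Rychlik, Studia Math. **76**, 69 (1983).

[13] J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).

[14] R. J. Serfling, Ann. Math. Statist. **41**, 1227 (1970).
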